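\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mE}{\mathcal E}
\newcommand{\mI}{\mathcal I}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mK}{\mathcal K}
\newcommand{\mP}{\mathcal P}
\newcommand{\mS}{\mathcal S}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\w{\cdot}t}
\newcommand{\n}[1]{\left\|#1\right\|}

\begin{document}
\title[A short proof of two saddle-node theorems]
{A short proof of the saddle-node bifurcation theorems for concave in measure
and d-concave in measure skewproduct flows}
\author{Claude}
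\date{Autonomous unpublished manuscript}
\begin{abstract}
Due\~nas, N\'u\~nez and Obaya have determined the bifurcation diagrams of monotone
one-parameter families of scalar nonautonomous differential equations which are
concave or d-concave in measure, over an arbitrary compact base flow. We give
short self-contained proofs of both theorems in full generality. The bifurcation
values are read from a threshold function on the base. In each case, one
inequality between difference quotients yields both the hyperbolicity of the
branches and their collision. No use is made of Lyapunov exponents, measurable
equilibria, persistence of hyperbolicity, or the results for minimal bases.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the bifurcations of a family of scalar equations
$x'=f(\wt,x,\lb)$, where $(t,\w)\mapsto\wt$ is a continuous flow on a compact
metric space $\W$ and $f$ increases with the real parameter $\lb$. The family is
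{\em concave in measure\/} if $f$ is concave in $x$ for almost every $\w$, and
strictly so with positive probability, for each ergodic measure on $\W$. It is
{\em d-concave in measure\/} if $f_x$ has these properties. No recurrence is
required of the base flow, and concavity may fail on a dense open subset of $\W$.

The two main results of Due\~nas, N\'u\~nez and Obaya
\cite[Theorems 3.3 and 4.4]{dno} describe such families under coercivity
conditions. In the concave case, an attractive and a repulsive hyperbolic copy of
the base exist for $\lb>\lb_-$ and collide at $\lb_-$. Some, but not all, of the
equations keep a bounded solution for $\lb$ in a possibly empty interval
$[\lb_*,\lb_-)$, and none does for $\lb<\lb_*$. In the d-concave case, three
hyperbolic copies of the base persist along an interval $(\lb_-,\lb^+)$, and the
middle one collides with an outer one at each endpoint. The global attractor is a
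single hyperbolic copy exactly when $\lb$ lies outside an interval
$[\lb_*,\lb^*]\supseteq[\lb_-,\lb^+]$. Our aim is to give a simpler proof of
these two results, which appear below as Theorems \ref{th:C} and \ref{th:D}.

Earlier versions assume concavity on every fiber. See Novo {\em et al.}~\cite{nos},
N\'u\~nez and Obaya \cite{nuob}, Anagnostopoulou and J\"ager \cite{anja} and Longo
{\em et al.}~\cite{lno} for the concave case, and \cite{dno1,dlo} for the d-concave
one. The proofs in \cite{dno}, the only ones that we know in the present
generality, rest on a considerable body of theory. Ergodic measures of the
skewproduct flow are represented by measurable equilibria, whose Lyapunov
exponents have signs given by \cite[Theorems 3.2 and 5.2]{dno4}. These signs are
turned into continuity and hyperbolicity by
\cite[Theorems 2.8, 3.3 and 5.3]{dno4}, and the branches are then continued by
means of the persistence of hyperbolic copies of the base. The d-concave case also
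needs the complete diagram over minimal bases \cite[Theorem 5.10]{dno1}, part of
the proof of \cite[Theorem B.3]{dlo}, and the theorems of Lusin and Birkhoff.

We use none of these results, because we argue in the opposite order. Instead of
continuing a hyperbolic branch until it ends, we first locate the bifurcation
values, using only monotonicity and compactness. The possibly discontinuous
equilibria at these values then serve as barriers for the other parameters. For
instance, if $b$ is a bounded solution for $\lb_-$ and $x>b$ is a solution for
$\lb>\lb_-$, then concavity gives $f_x(\wt,x,\lb)\le(\log(x-b))'$. The logarithm is
bounded and the inequality is strict on average, so a whole band above $b$ is
contracted exponentially. This gives at once uniqueness, hyperbolicity, and
continuity in $\w$ and in $\lb$. In the d-concave case, three instances of one
four-point inequality provide the middle branch, the outer branches, and the
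collisions.

Several ingredients are borrowed. The use of concavity to compare a derivative
with the growth of the distance between two solutions goes back to Keller
\cite{keller} and to Alonso and Obaya \cite{alob}. Divided differences are applied
to d-concave equations by Tineo \cite{tineo} and in \cite{dno1,dno4}. In
particular, our estimates \eqref{eq:Ccontr}, \eqref{eq:Dmid} and \eqref{eq:Dout}
are pointwise counterparts of the inequalities for Lyapunov exponents of
\cite[Theorems 3.2 and 5.2]{dno4} and \cite[Proposition 4.3]{dno}. The four-point
inequality is the infinitesimal form of the classical expansion of cross-ratios
under negative Schwarzian derivative; see J\"ager \cite{jager} and Bonifant and
Milnor \cite{bomi} for skewproducts. Monotone pullback limits, the separation
produced by a change of parameter, and the idea of perturbing the midpoint of two
separated graphs all appear in the proof of \cite[Theorem 4.1]{anja}, which is the
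closest to ours; we adapt the last idea in Lemma \ref{lm:mid}. Lemma \ref{lm:erg}
is a standard semi-uniform ergodic theorem (see Sturman and Stark \cite{stst}).
What we add is the application of these estimates to entire bands bounded by the
critical equilibria, which makes the intermediate theory unnecessary.

The paper is organized as follows. Section \ref{sec:2} contains the tools common to
both cases, with their proofs. Sections \ref{sec:3} and \ref{sec:4} treat the
concave and d-concave cases. The versions for a single equation and the
applications which \cite{dno} deduces from the two theorems are not repeated.

\section{Basic notions and common tools}\label{sec:2}
Section \ref{subsec:21} fixes the setting. Section \ref{subsec:22} deals with
invariant bands and constructs the bifurcation values, and Section \ref{subsec:23}
contains the ergodic input. Concavity plays no role in this section.

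\subsection{Monotone parametric families}\label{subsec:21}
Let $(t,\w)\mapsto\wt$ be a continuous flow on a compact metric space $\W$, and let
$\W_\w$ be the closure of the orbit of $\w$. We consider
\begin{equation}\label{eq:fam}
 x'=f(\wt,x,\lb)\,,\quad\w\in\W\,,\;\lb\in\R\,,
\end{equation}
under the following conditions, in force throughout this section:
\begin{itemize}[leftmargin=24pt]
\item[\bf f1] $f$ and $f_x$ are continuous on $\W\times\R\times\R$;
\item[\bf f2] for each $R>0$ there is $c_R>0$ such that
 $f(\w,x,\lb)-f(\w,x,\mu)\ge c_R\,(\lb-\mu)$ whenever $\w\in\W$, $|x|\le R$ and
 $\mu<\lb$;
\item[\bf f3] for each compact interval $\mK$ there are $R,\ep>0$ such that, for
 $\w\in\W$ and $\lb\in\mK$, $f\le-\ep$ if $x\ge R$ and $|f|\ge\ep$ if $x\le-R$.
\end{itemize}
By {\bf f3}, a solution which takes a value outside $(-R,R)$ is unbounded. Whenever
the parameters of an argument range in a compact interval, $R$ denotes a constant
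as in {\bf f3}, enlarged so that the bounded solutions lie in $[-R+1,R-1]$.

Let $v_\lb(t,\w,x)$ be the maximal solution with value $x$ at $t=0$, and let
$\tau_\lb(t,\w,x):=(\wt,v_\lb(t,\w,x))$. Distinct solutions of one equation never
meet. We will freely use two forms of continuous dependence. First, if
$(\w_n,x_n,\lb_n)\to(\w,x,\lb)$ and the corresponding solutions are uniformly
bounded on intervals exhausting $\R$, then they converge to $v_\lb(\cdot,\w,x)$,
which is bounded. Second, by Gronwall's inequality, if $v_\lb$ is defined and
bounded on $[0,T]\times\mS$ for a set $\mS\subset\W\times\R$, then $v_\mu$ is
defined there for $\mu$ near $\lb$ and converges uniformly to $v_\lb$ as $\mu\to\lb$.

A {\em $\tau_\lb$-equilibrium\/} is a map $b\colon\W\to\R$, with no regularity
assumed, such that $v_\lb(t,\w,b(\w))=b(\wt)$ for all $t$ and $\w$. Once $\w$ is
fixed, we also write $b$ for the solution $t\mapsto b(\wt)$. Two maps $b_1<b_2$ are
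{\em uniformly separated\/} if $\inf_\W(b_2-b_1)>0$. A continuous equilibrium $b$,
or its graph, is a {\em copy of the base}. It is {\em attractive\/}
(resp.~{\em repulsive\/}) {\em hyperbolic\/} if there are $\rho,\gamma>0$ and
$k\ge1$ such that, whenever $|x-b(\w)|<\rho$ and $t\ge0$ (resp.~$t\le0$),
$v_\lb(t,\w,x)$ is defined and
\[
 |v_\lb(t,\w,x)-b(\wt)|\le k\,e^{-\gamma|t|}\,|x-b(\w)|\,.
\]
The space $C(\W,\R)$ carries the supremum norm $\n{\cdot}$.

Two pieces of notation will shorten the estimates. Omitting $\w$ and $\lb$, we put
\[
 f[x,y]:=\int_0^1 f_x(\w,sx+(1-s)y,\lb)\,ds\,.
\]
This is the difference quotient of $f$ if $x\ne y$, and $f[x,x]=f_x(x)$. When $x$
and $y$ are functions of $t$, the omitted base point is $\wt$. Thus
$(\log|x-y|)'=f[x,y]$ for two distinct solutions of the same equation.

Given a collection of pairs $(\varphi,\psi)$ of continuous functions, each pair
defined on an interval, we write $\varphi\prec\psi$ if there are $C,\gamma>0$,
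{\em common to all the pairs}, such that
\begin{equation}\label{eq:prec}
 \int_s^t(\varphi-\psi)\le C-\gamma\,(t-s)
 \qquad\text{for all $s\le t$ in the interval.}
\end{equation}
The collection is always obtained by fixing $\lb$, letting $\w$ vary in $\W$, and
letting the functions involved vary in an indicated class. Such relations can be
added, and can be chained with each other and with pointwise inequalities. They
remain true if the derivative of a uniformly bounded $C^1$ function is added to one
side.

\subsection{Invariant bands and thresholds}\label{subsec:22}
An equilibrium for one value of the parameter is a barrier of positive width for
the other values.

\begin{lema}\label{lm:cross}
Let $b$ be a bounded $\tau_\mu$-equilibrium, and let $\mK$ be a compact subinterval
of $(\mu,\infty)$ (resp.~of $(-\infty,\mu)$). If $\delta\in(0,1/2]$ is small
enough, then every solution $x$ of \eqref{eq:fam} with $\lb\in\mK$ has these
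properties.
\begin{itemize}[leftmargin=24pt]
\item[\rm(i)] $(x-b)'\ge\delta$ (resp.~$(x-b)'\le-\delta$) whenever
 $|x-b|\le2\delta$. So $x$ can cross the curves $b+s$, $|s|\le2\delta$, only upwards
 (resp.~downwards).
\item[\rm(ii)] If $x$ is defined on $\R$ and $x-b$ does not take both signs, then
 $|x-b|>2\delta$ on $\R$.
\end{itemize}
\end{lema}
\begin{proof}
Let $L$ bound $|f_x(\cdot,\cdot,\mu)|$ on $\W\times[-R,R]$. In the first case, if
$|x-b|\le2\delta$,
\[
 (x-b)'=\big(f(x,\lb)-f(x,\mu)\big)+\big(f(x,\mu)-f(b,\mu)\big)
 \ge c_R\operatorname{dist}(\mu,\mK)-2L\delta\,,
\]
which is at least $\delta$ if $\delta$ is small. The second case is symmetric. By
(i), if a globally defined solution satisfies $|x-b|\le2\delta$ at some time, then
$x-b$ runs through all of $[-2\delta,2\delta]$. This proves (ii).
\end{proof}

The {\em band\/} with {\em edges\/} $\alpha\le\beta$, two arbitrary bounded maps on
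$\W$, is the set $[\alpha,\beta]:=\{(\w,x)\mid\alpha(\w)\le x\le\beta(\w)\}$. It
{\em contains\/} a map if it contains its graph. It is {\em forward\/}
(resp.~{\em backward\/}) {\em $\tau_\lb$-invariant\/} if the orbits starting in it
remain in it for all $t\ge0$ (resp.~$t\le0$).

\begin{lema}\label{lm:band}
Let $\mS=[\alpha,\beta]$ be forward $\tau_\lb$-invariant for all $\lb$ in an
interval $\mK$.
\begin{itemize}[leftmargin=24pt]
\item[\rm(i)] For each $\lb\in\mK$, $\mS$ contains a $\tau_\lb$-equilibrium $b_\lb$.
\item[\rm(ii)] Assume that $\mS$ contains a continuous map and that, for each
 $\lb\in\mK$, $f_x(x)\prec0$ along the pieces of solutions $x$ lying in $\mS$. Then
 $b_\lb$ is unique and continuous, every solution in $\mS$ approaches it as
 $t\to\infty$, and $\mK\to C(\W,\R)$, $\lb\mapsto b_\lb$ is continuous. If $b_\lb$
 is uniformly separated from both edges, it is attractive hyperbolic.
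\end{itemize}
The same holds for backward invariant bands, with $0\prec f_x(x)$, $t\to-\infty$,
and ``repulsive''.
\end{lema}
\begin{proof}
(i) For a map $z$ contained in $\mS$ and $t\ge0$, put
\[
 (G_\lb^tz)(\w):=v_\lb\big(t,\w{\cdot}(-t),z(\w{\cdot}(-t))\big)\,.
\]
The operators $G_\lb^t$ form a semigroup on the set of these maps, and they preserve
order, pointwise limits and continuity. Since $G_\lb^t\beta\le\beta$, the maps
$G_\lb^t\beta$ decrease as $t\to\infty$ to a common fixed point of the semigroup,
that is, to an equilibrium.

(ii) Since $\partial_xv_\lb(t,\w,x)$ is the exponential of the integral of $f_x$
along the solution, and the fibers of $\mS$ are intervals, \eqref{eq:prec} and the
mean value theorem give
\[
 |v_\lb(t,\w,x)-v_\lb(t,\w,y)|\le e^{C-\gamma t}\,|x-y|
 \quad\text{for $(\w,x),(\w,y)\in\mS$ and $t\ge0$}\,.
\]
This proves the assertions on attraction and hyperbolicity. It also shows that
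$G_\lb^tz\to b_\lb$ uniformly for every $z$, so $b_\lb$ is unique and, taking $z$
continuous, it is continuous. Finally, if $e^{C-\gamma T}\le1/2$, then
\[
 \n{b_\mu-b_\lb}\le\n{G_\mu^Tb_\mu-G_\lb^Tb_\mu}+\tfrac12\n{b_\mu-b_\lb},
\]
and the first term on the right tends to $0$ as $\mu\to\lb$.

The backward version follows by reversing time, as only {\bf f1} has been used.
\end{proof}

The set $\mB_\lb$ of points with bounded $\tau_\lb$-orbit is compact and invariant,
and so is its projection $\W_\lb^b\subseteq\W$. Its fiber over $\w\in\W_\lb^b$ is an
interval $[r_\lb(\w),a_\lb(\w)]$, and $r_\lb$ and $a_\lb$ are equilibria over
$\W_\lb^b$. We put $a_\lb:=-\infty$ outside $\W_\lb^b$. By compactness, $a_\lb$ is
upper semicontinuous on $\W$. The next result provides all the bifurcation values.

\begin{prop}\label{prop:thr}
\begin{itemize}[leftmargin=24pt]
\item[\rm(i)] For each $\w$, the map $\lb\mapsto a_\lb(\w)$ is nondecreasing,
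 right-continuous, and strictly increasing where it is finite. Moreover,
 $a_\lb\to\pm\infty$ uniformly on $\W$ as $\lb\to\pm\infty$.
\item[\rm(ii)] Fix $z\in C(\W,\R)$. The sets
 \[
  \mE_\lb:=\{\w\in\W\mid a_\lb(\wt)\ge z(\wt)\text{ for all }t\in\R\}
 \]
 are compact and invariant, and the {\em threshold function}
 $\Lambda(\w):=\min\{\lb\mid\w\in\mE_\lb\}$ is well defined and bounded. If
 $\lb_*:=\inf\Lambda$ and $\lb_-:=\sup\Lambda$, then
 \begin{equation}\label{eq:thr}
  \mE_\lb\ne\emptyset\iff\lb\ge\lb_*\,,\qquad \mE_\lb=\W\iff\lb\ge\lb_-\,.
 \end{equation}
\item[\rm(iii)] $\Lambda(\w)=\sup_{\W_\w}\Lambda$ for all $\w$. In particular,
 $\lb_*=\lb_-$ if $\W$ is minimal.
\end{itemize}
\end{prop}
\begin{proof}
(i) Let $\mu<\lb$. Over the base $\W_\mu^b$, if nonempty, the band
$[a_\mu+\delta,R]$ is forward $\tau_\lb$-invariant for small $\delta>0$, by Lemma
\ref{lm:cross}. So Lemma \ref{lm:band}(i) gives $a_\lb\ge a_\mu+\delta$. If
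$\lim_{\lb\downarrow\mu}a_\lb(\w)$ is finite, it is the initial value of a bounded
solution for $\mu$, and so it is at most $a_\mu(\w)$. This proves right-continuity.
Now fix $j>0$. For large $\lb$, {\bf f2} gives $f(\cdot,j,\lb)>0$, so $[j,R]$ is
forward invariant and $a_\lb\ge j$. For large $-\lb$, {\bf f2} and {\bf f3} (at
$\lb=0$) give $f\le-\ep$ for all $x\ge-j$, so $a_\lb<-j$.

(ii) The set $\mE_\lb$ is the intersection of the translates of the closed set
$\{a_\lb\ge z\}$. By (i), it increases with $\lb$, it is empty for large $-\lb$ and
equal to $\W$ for large $\lb$, and $\mE_\mu=\bigcap_{\lb>\mu}\mE_\lb$. Hence
$\Lambda$ is well defined and bounded, and $\mE_\lb=\{\Lambda\le\lb\}$. This gives
\eqref{eq:thr}, since $\mE_{\lb_*}$ is a nested intersection of nonempty compact sets.

(iii) The compact invariant set $\mE_{\Lambda(\w)}$ contains $\w$, and hence $\W_\w$.
\end{proof}

The following lemma will force the branches to collide at $\lb_-$.

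\begin{lema}\label{lm:mid}
Let $r<a$ be uniformly separated bounded $\tau_\mu$-equilibria. Assume that, for the
parameter $\mu$, $f[x,a]\prec f[x,r]$ along the solutions $x$ with $r<x<a$. Then
there is $\lb<\mu$ such that $a_\lb\ge r$ on $\W$.
\end{lema}
\begin{proof}
Put $d:=\inf(a-r)/4$, $y:=(a+r)/2$ and $x(t):=v_\mu(t,\w,y(\w))$. The function
$\log((a-x)/(x-r))$ vanishes at $t=0$ and has derivative $f[x,a]-f[x,r]$. So there
is $T>0$, independent of $\w$, at which it is at most $-\log3$. This implies that
$x(T)\ge y(\w{\cdot}T)+d$. Choose $\lb<\mu$ such that $v_\lb(t,\w,y(\w))$ is within
$d$ of $x(t)$ for all $t\in[0,T]$ and $\w\in\W$. Then
\[
 v_\lb(T,\w,y(\w))\ge y(\w{\cdot}T)\quad\text{for all }\w\in\W\,.
\]
Fix $\w$, and let $x_n$ be the solution for $\lb$ which equals $y$ at time $-nT$. By
induction and comparison, $x_n\ge y$ at the times $jT$ with $j\ge-n$, and
$r-d\le x_n\le R$ on $[-nT,\infty)$. A limit point of $(x_n(0))$ is therefore the
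initial value of a bounded solution, and hence $a_\lb(\w)\ge y(\w)>r(\w)$.
\end{proof}

\subsection{Uniform averages}\label{subsec:23}
We take two classical facts from the theory of Krylov and Bogolyubov. The invariant
probability measures of a flow on a nonempty compact metric space form a nonempty
weak$^*$ compact convex set, whose extreme points are the ergodic measures. And any
weak$^*$ limit of averages over orbit segments whose lengths tend to $\infty$ is
invariant.

\begin{lema}\label{lm:erg}
Let $\mP$ be a compact metric space and let $F\colon\W\times\mP\to\R$ be continuous.
Assume that, for each ergodic measure, $F(\w,\cdot)\le0$ on $\mP$ for almost every
$\w$, and $F(\w,\cdot)<0$ on $\mP$ for $\w$ in a set of positive measure. Then
$F(\wt,p(t))\prec0$ for the collection of all $\w\in\W$ and all continuous paths $p$
in $\mP$.
\end{lema}
\begin{proof}
The continuous function $\phi:=\max_{p\in\mP}F(\cdot,p)$ has negative integral for
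each ergodic measure. The maximum of $\int\phi\,d\nu$ over the invariant measures is
attained at an extreme point, so it equals $-2\gamma$ for some $\gamma>0$. It
suffices to bound $\int_0^t(\phi(\w{\cdot}s)+\gamma)\,ds$ from above for $\w\in\W$
and $t\ge0$. If these integrals tended to $\infty$ along $(\w_n,t_n)$, then
$t_n\to\infty$, and a limit point $\nu$ of the corresponding averages would be
invariant with $\int\phi\,d\nu\ge-\gamma$. This is impossible.
\end{proof}

\section{The bifurcation theorem in the concave in measure case}\label{sec:3}
This section proves \cite[Theorem 3.3]{dno}. We first express concavity in measure
as an inequality between difference quotients, and then apply it twice. The
hypotheses on \eqref{eq:fam} are:
\begin{itemize}[leftmargin=24pt]
\item[\bf c1] $f$ satisfies {\bf f1} and {\bf f2};
\item[\bf c2] for each $\lb$, $\limsup_{x\to\pm\infty}f(\w,x,\lb)<0$ uniformly on $\W$;
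\item[\bf c3] for each $\lb$ and each ergodic measure, $f(\w,\cdot,\lb)$ is concave
 for almost every $\w$;
\item[\bf c4] for each $\lb$, each ergodic measure and each compact interval $\mJ$,
 $f_x(\w,\cdot,\lb)$ is strictly decreasing on $\mJ$ for $\w$ in a set of positive
 measure.
\end{itemize}
By {\bf f2}, a bound $f\le-\ep$ for $|x|\ge R$ at one parameter holds at all the
smaller ones, so {\bf f3} is satisfied. The hypotheses pass to any compact invariant
subset of $\W$, since its ergodic measures are ergodic on $\W$. They are also
preserved by the change $(t,x)\mapsto(-t,-x)$, which leads to the law
$f(\w,-x,\lb)$ over the reversed flow. This symmetry preserves $\W_\lb^b$, exchanges
$a_\lb$ with $-r_\lb$, and exchanges attraction with repulsion.

\begin{prop}\label{prop:C}
Assume {\bf c1}--{\bf c4}, and fix $\lb\in\R$ and $R,\delta>0$. Then
$f[x,y_2]\prec f[x,y_1]$ for the continuous functions $x,y_1,y_2$ with values in
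$[-R,R]$ and $y_2-y_1\ge\delta$.
\end{prop}
\begin{proof}
Let $\mP$ be the compact set of triples of numbers subject to these bounds. By the
integral formula defining $f[\cdot,\cdot]$, the function $F:=f[x,y_2]-f[x,y_1]$ is
nonpositive on $\mP$ if $f_x(\w,\cdot,\lb)$ is nonincreasing, and negative if it is
strictly decreasing on $[-R,R]$. So Lemma \ref{lm:erg} applies.
\end{proof}

\begin{teor}\label{th:C}
Assume {\bf c1}--{\bf c4}. There are real numbers $\lb_*\le\lb_-$ with the following
properties.
\begin{itemize}[leftmargin=24pt]
\item[\rm(i)] We have $\lb>\lb_-$ if and only if $\W_\lb^b=\W$ and $a_\lb$ and
 $r_\lb$ are hyperbolic copies of the base, attractive and repulsive respectively.
 The maps $\lb\mapsto a_\lb$ and $\lb\mapsto-r_\lb$ from $(\lb_-,\infty)$ to
 $C(\W,\R)$ are continuous and strictly increasing, and they tend to $\infty$
 uniformly on $\W$ as $\lb\to\infty$.
\item[\rm(ii)] $\W^b_{\lb_-}=\W$; $a_\lb\to a_{\lb_-}$ and $r_\lb\to r_{\lb_-}$
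 pointwise as $\lb\downarrow\lb_-$; and $\inf_\W(a_{\lb_-}-r_{\lb_-})=0$.
\item[\rm(iii)] $\W_\lb^b=\emptyset$ exactly for $\lb<\lb_*$.
\item[\rm(iv)] $\emptyset\ne\W_\lb^b\ne\W$ for $\lb\in[\lb_*,\lb_-)$.
\item[\rm(v)] $\lb_*=\lb_-$ when $\W$ is minimal.
\item[\rm(vi)] If $\lb_-^\w$ denotes the value $\lb_-$ of the family restricted to
 $\W_\w$, then $\lb_*=\inf_{\w\in\W}\lb_-^\w$ and $\lb_-=\sup_{\w\in\W}\lb_-^\w$.
\end{itemize}
\end{teor}
\begin{proof}
(iii)--(vi) Take $\lb_1$ with $a_{\lb_1}\ge0$, and $R_1,\ep>0$ such that $f\le-\ep$
for $|x|\ge R_1$ and $\lb\le\lb_1$. We apply Proposition \ref{prop:thr} with
$z\equiv-R_1$. Then $\mE_\lb=\W_\lb^b$: for $\lb\le\lb_1$ all the bounded solutions
lie above $z$, and for $\lb\ge\lb_1$ both sets are $\W$. So \eqref{eq:thr} gives
(iii), (iv) and $\W^b_{\lb_-}=\W$. Moreover, $\Lambda(\w)$ is the least parameter for
which the equation over $\w$ has a bounded solution, so it does not change when the
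base is restricted. Proposition \ref{prop:thr}(iii) gives $\lb_-^\w=\Lambda(\w)$, and
(v) and (vi) follow.
\smallskip

(ii) The limits come from Proposition \ref{prop:thr}(i) and the symmetry. If
$r_{\lb_-}$ and $a_{\lb_-}$ were uniformly separated, Proposition \ref{prop:C} and
Lemma \ref{lm:mid} would provide $\lb<\lb_-$ with $\W_\lb^b=\W$, contrary to
\eqref{eq:thr}.
\smallskip

(i) Let $\mK\subset(\lb_-,\infty)$ be a compact interval, put $b:=a_{\lb_-}$, and
take $\delta$ from Lemma \ref{lm:cross}. For $\lb\in\mK$, the band $[b+\delta,R]$ is
forward invariant and contains the constant map $R$, and
$b+2\delta\le a_\lb\le R-1$. Along the solutions $x$ in this band, Proposition
\ref{prop:C} and $b'\le f(\wt,b,\lb)$ give
\begin{equation}\label{eq:Ccontr}
 f_x(x)=f[x,x]\prec f[x,b]\le(\log(x-b))'\,.
\end{equation}
The logarithm is uniformly bounded, so $f_x(x)\prec0$. By Lemma \ref{lm:band},
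$a_\lb$ is an attractive hyperbolic copy of the base which depends continuously on
$\lb$. Its monotonicity and its limit are given by Proposition \ref{prop:thr}(i), and
the symmetry yields the assertions on $r_\lb$.

Conversely, $\W_\lb^b\ne\W$ for $\lb<\lb_-$. If $a_{\lb_-}$ and $r_{\lb_-}$ were an
attractive and a repulsive hyperbolic copy of the base, then by (ii) they would agree
at some point, and hence along its orbit. Differentiating the two hyperbolicity
bounds at this common solution $x$, we would find that both $\exp\int_0^tf_x(x)$ and
its inverse tend to $0$ as $t\to\infty$, which is absurd.
\end{proof}

This is the generalized saddle-node diagram of \cite{dno}. (The limit of $r_\lb$ in
(i) is printed there as $\infty$; the value $-\infty$ is the one obtained in its
proof.)

\section{The bifurcation theorem in the d-concave in measure case}\label{sec:4}
This section proves \cite[Theorem 4.4]{dno} along the same lines. The inequality now
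involves four points, and it is applied three times. We consider
\begin{equation}\label{eq:Dfam}
 x'=h(\wt,x)+\lb\,g(\wt)\,,\quad\w\in\W\,,\;\lb\in\R\,,
\end{equation}
where $g\colon\W\to(0,\infty)$ is continuous and:
\begin{itemize}[leftmargin=24pt]
\item[\bf d1] $h$, $h_x$ and $h_{xx}$ are continuous on $\W\times\R$;
\item[\bf d2] $\lim_{x\to\pm\infty}h(\w,x)=\mp\infty$ uniformly on $\W$;
\item[\bf d3] for each ergodic measure, $h_x(\w,\cdot)$ is concave for almost every $\w$;
\item[\bf d4] for each ergodic measure and each compact interval $\mJ$,
 $h_{xx}(\w,\cdot)$ is strictly decreasing on $\mJ$ for $\w$ in a set of positive
 measure.
\end{itemize}
Then $f:=h+\lb g$ satisfies {\bf f1}--{\bf f3}, and $f[x,y]=h[x,y]$ for every $\lb$.
The compact band $[-R,R]$ is forward invariant and absorbs every bounded set in
finite time. So the intersection of its forward images, which is $\mB_\lb$, is the
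global attractor $\mA_\lb$ of $\tau_\lb$. It projects onto $\W$ by Lemma
\ref{lm:band}(i). As in \cite{dno}, we now call its edges $l_\lb:=r_\lb$ and
$u_\lb:=a_\lb$, so that $\mA_\lb=[l_\lb,u_\lb]$.

The hypotheses again pass to compact invariant subsets of $\W$. They are preserved by
the change $(x,\lb)\mapsto(-x,-\lb)$, which replaces $h$ by $-h(\w,-x)$ and $u_\lb$
by $-l_{-\lb}$. By this symmetry and Proposition \ref{prop:thr}(i), $l_\lb$ and
$u_\lb$ increase strictly with $\lb$, are pointwise left- and right-continuous in
$\lb$ respectively, and tend uniformly to $\pm\infty$ as $\lb\to\pm\infty$.

\begin{prop}\label{prop:D}
Assume {\bf d1}--{\bf d4}, and fix $R,\delta>0$. Then
\begin{equation}\label{eq:four}
 h[x_1,y_1]+h[x_2,y_2]\prec h[x_1,y_2]+h[x_2,y_1]
\end{equation}
for the quadruples $(x_1,x_2,y_1,y_2)$ of continuous functions with values in
$[-R,R]$ such that $x_2-x_1\ge\delta$ and $y_2-y_1\ge\delta$.
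\end{prop}
\begin{proof}
Since $\partial_xh[x,y]=\int_0^1s\,h_{xx}(\w,sx+(1-s)y)\,ds$, the left side minus the
right side equals
\[
 \int_{x_1}^{x_2}\!\!\int_0^1 s\,\big(h_{xx}(\w,sx+(1-s)y_2)
 -h_{xx}(\w,sx+(1-s)y_1)\big)\,ds\,dx\,.
\]
This is nonpositive if $h_{xx}(\w,\cdot)$ is nonincreasing, and negative if it is
strictly decreasing on $[-R,R]$. So Lemma \ref{lm:erg} applies.
\end{proof}

In \cite{dno}, the next result starts from three hyperbolic copies of the base,
understood to be pairwise disjoint (as conclusion (i) requires). We do not need to
assume their hyperbolicity.

\begin{teor}\label{th:D}
Assume {\bf d1}--{\bf d4}, and that $\tau_{\lb_0}$ has three pairwise disjoint copies
of the base. There are real numbers $\lb_*\le\lb_-<\lb_0<\lb^+\le\lb^*$ with the
following properties, where $\mI:=(\lb_-,\lb^+)$.
\begin{itemize}[leftmargin=24pt]
\item[\rm(i)] For $\lb\in\mI$ there are three hyperbolic copies of the base
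 $l_\lb<m_\lb<u_\lb$, with $m_\lb$ repulsive and the other two attractive. The maps
 $\lb\mapsto l_\lb,\,-m_\lb,\,u_\lb$ from $\mI$ to $C(\W,\R)$ are continuous and
 strictly increasing. Thus $l_\mu<l_\lb<m_\lb<m_\mu<u_\mu<u_\lb$ for $\mu<\lb$ in $\mI$.
\item[\rm(ii)] The maps $l_\lb$ for $\lb<\lb^+$ and $u_\lb$ for $\lb>\lb_-$ are
 attractive hyperbolic copies of the base, and they vary continuously in $C(\W,\R)$
 and increase strictly with $\lb$. Uniformly on $\W$, $l_\lb\to-\infty$ as
 $\lb\to-\infty$ and $u_\lb\to\infty$ as $\lb\to\infty$. Pointwise,
 $l_\lb\to l_{\lb^+}$ as $\lb\uparrow\lb^+$ and $u_\lb\to u_{\lb_-}$ as
 $\lb\downarrow\lb_-$. The pointwise limits $m_{\lb_-}$ and $m_{\lb^+}$ of $m_\lb$ at
 the endpoints of $\mI$ satisfy
 \[
  \inf_\W\,(u_{\lb_-}-m_{\lb_-})=\inf_\W\,(m_{\lb^+}-l_{\lb^+})=0\,.
 \]
\item[\rm(iii)] The attractor $\mA_\lb$ reduces to a hyperbolic copy of the base
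 exactly for $\lb\notin[\lb_*,\lb^*]$.
\item[\rm(iv)] For $\lb\in[\lb_*,\lb_-)\cup(\lb^+,\lb^*]$, we have
 $\inf_\W(u_\lb-l_\lb)=0$, while $l_\lb<u_\lb$ almost everywhere for some ergodic
 measure.
\item[\rm(v)] $\mI$ is the set of parameters for which there are three pairwise
 disjoint copies of the base. If $((\lb_-)_\w,(\lb^+)_\w)$ is the corresponding
 interval for the family restricted to $\W_\w$, then
 \[
  \lb_*=\inf_\w(\lb_-)_\w\,,\;\;\lb_-=\sup_\w(\lb_-)_\w\,,\;\;
  \lb^+=\inf_\w(\lb^+)_\w\,,\;\;\lb^*=\sup_\w(\lb^+)_\w\,.
 \]
\item[\rm(vi)] $\lb_*=\lb_-$ and $\lb^+=\lb^*$ when $\W$ is minimal.
\end{itemize}
\end{teor}
\begin{proof}
Let $z$ be the pointwise median of the three given copies. It is a continuous
$\tau_{\lb_0}$-equilibrium, uniformly separated from $l_{\lb_0}$ and $u_{\lb_0}$. For
this $z$, Proposition \ref{prop:thr} provides $\mE_\lb$, $\Lambda$ and
$\lb_*\le\lb_-$, and its symmetric version provides $\lb^+\le\lb^*$. By \eqref{eq:thr},
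\begin{equation}\label{eq:Dthr}
 u_\lb\ge z\text{ on }\W\iff\lb\ge\lb_-\,,\qquad
 l_\lb\le z\text{ on }\W\iff\lb\le\lb^+.
\end{equation}
We begin with a claim.
\begin{itemize}[leftmargin=24pt]
\item[$(*)$] {\em If $\mu\le\lb_0$ and some bounded $\tau_\mu$-equilibrium $m\ge z$ is
 uniformly separated from $u_\mu$, then $\lb_-<\mu$.}
\end{itemize}
Indeed, $l:=l_\mu\le l_{\lb_0}$, $m$ and $u:=u_\mu$ are uniformly separated. Along
the solutions $x$ with $m<x<u$, \eqref{eq:four} for $(l,x,m,u)$ gives
\[
 h[x,u]-h[x,m]\prec h[l,u]-h[l,m]=\Big(\log\frac{u-l}{m-l}\Big)'.
\]
The logarithm is uniformly bounded, so $h[x,u]\prec h[x,m]$. Lemma \ref{lm:mid}
provides $\lb<\mu$ with $u_\lb\ge m\ge z$, and \eqref{eq:Dthr} proves $(*)$. Taking
$\mu=\lb_0$ and $m=z$ we get $\lb_-<\lb_0$, and by symmetry $\lb_0<\lb^+$.
\smallskip

(i)--(ii) {\em The middle branch.} Put $p:=l_{\lb^+}$ and $q:=u_{\lb_-}$, so that
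$p\le z\le q$. Let $\mK\subset\mI$ be a compact interval containing $\lb_0$, and let
$\delta$ satisfy Lemma \ref{lm:cross} for both $p$ and $q$. For $\lb\in\mK$, any
$\tau_\lb$-equilibrium in $[p,q]$ lies in $[p+2\delta,q-2\delta]$. In particular, the
band $[p+\delta,q-\delta]$ contains the continuous map $z$. This band is backward
invariant, since its lower edge is crossed downwards and its upper edge upwards.
Along the solutions $x$ in it,
\[
\begin{split}
 \Big(\log\frac{(x-p)(q-x)}{q-p}\Big)'&=h[p,x]+h[x,q]-h[p,q]\\
 &\quad-g\,\Big(\frac{\lb^+-\lb}{x-p}+\frac{\lb-\lb_-}{q-x}
 -\frac{\lb^+-\lb_-}{q-p}\Big).
\end{split}
\]
The last bracket is nonnegative, because $x-p$ and $q-x$ are at most $q-p$. So
\eqref{eq:four} for $(p,x,x,q)$ gives
\begin{equation}\label{eq:Dmid}
 \Big(\log\frac{(x-p)(q-x)}{q-p}\Big)'\prec h_x(x)\,,
 \qquad\text{and hence}\qquad 0\prec h_x(x)\,.
\end{equation}
Since $\mK$ is arbitrary, Lemma \ref{lm:band} shows that $[p,q]$ contains exactly one
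$\tau_\lb$-equilibrium $m_\lb$ for each $\lb\in\mI$, and that it is a repulsive
hyperbolic copy of the base which depends continuously on $\lb$. Note that
$m_{\lb_0}=z$ and $l_\lb<p<m_\lb<q<u_\lb$. If $\mu<\lb$ in $\mI$, then $[p,m_\mu]$ is
backward $\tau_\lb$-invariant by Lemma \ref{lm:cross}(i). So it contains $m_\lb$, and
Lemma \ref{lm:cross}(ii) gives $m_\lb<m_\mu$.

{\em The outer branches.} Let $\mK\subset(-\infty,\lb^+)$ be a compact interval.
Choose $\mu\in\mI$ to the right of $\mK$, put $b:=m_\mu$, and take $\delta$ from
Lemma \ref{lm:cross}. For $\lb\in\mK$, the band $\mS:=[-R,b-\delta]$ is forward
invariant and contains the constant map $-R$. Since $l_\lb<l_\mu<b$, we have
$-R+1\le l_\lb\le b-2\delta$. Along the solutions $x$ in $\mS$, \eqref{eq:four} for
$(x,b,x,b)$ and $\lb<\mu$ give
\begin{equation}\label{eq:Dout}
 h_x(x)+h_x(b)\prec2\,h[x,b]\le2\,(\log(b-x))'.
\end{equation}
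The logarithm is uniformly bounded, and $0\prec h_x(b)$ by \eqref{eq:Dmid}. Hence
$h_x(x)\prec0$. By Lemma \ref{lm:band}, $l_\lb$ is an attractive hyperbolic copy of
the base which depends continuously on $\lb$. It is also the only equilibrium in
$\mS$, and it attracts all the solutions in $\mS$. The symmetry takes care of $u_\lb$
for $\lb>\lb_-$. The monotonicity and the limits of $l_\lb$ and $u_\lb$ were
established before Proposition \ref{prop:D}.

{\em The collisions.} The monotone limit $m_{\lb_-}$ is a $\tau_{\lb_-}$-equilibrium
with $z\le m_{\lb_-}\le u_{\lb_-}$. By $(*)$, it is not uniformly separated from
$u_{\lb_-}$. The case of $\lb^+$ is symmetric.
\smallskip

(iii)--(iv) By symmetry, we may assume that $\lb\le\lb_0$. If $\lb\ge\lb_*$, then
$\mE_\lb$ is nonempty, compact and invariant, so it carries an ergodic measure. On
this set $l_\lb\le l_{\lb_0}<z\le u_\lb$, and so $\mA_\lb$ is not a copy of the base.

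Now let $\lb<\lb_-$, and consider the band $\mS=[-R,z-\delta]$ obtained above for
$\mK=\{\lb\}$ and $\mu=\lb_0$. By \eqref{eq:Dthr}, $u_\lb(\w)<z(\w)$ for some $\w$.
By Lemma \ref{lm:cross}(i), the solution $u_\lb(\wt)$ enters $\mS$, and so it
approaches $l_\lb(\wt)$. Hence $\inf_\W(u_\lb-l_\lb)=0$, which completes (iv).

Finally, let $\lb<\lb_*$, and suppose that the closed set $\{u_\lb\ge z\}$ contains a
point $\w$. Since $z$ is crossed only downwards, this set contains the backward
semiorbit of $\w$, and hence its $\alpha$-limit set. The latter is nonempty and
invariant, which contradicts $\mE_\lb=\emptyset$. Therefore $u_\lb<z$ on $\W$. By
Lemma \ref{lm:cross}(ii), $u_\lb$ lies in $\mS$, and so $u_\lb=l_\lb$. This completes
(iii).
\smallskip

(v)--(vi) The set of parameters with three pairwise disjoint copies of the base
contains $\mI$. It is open, by (i) applied at any of its points, and it is contained
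in $[\lb_-,\lb^+]$, by (iii) and (iv). So it equals $\mI$. In particular, the
interval of the family restricted to $\W_\w$ can be computed from the restriction of
$z$, whose threshold function is the restriction of $\Lambda$. Proposition
\ref{prop:thr}(iii) gives $(\lb_-)_\w=\Lambda(\w)$, and the assertions on $\lb_*$ and
$\lb_-$ follow. Those on $\lb^+$ and $\lb^*$ are symmetric.
\end{proof}

This is the generalized double saddle-node diagram of \cite{dno}. Observe that the
hypotheses in measure have entered only through Propositions \ref{prop:C} and
\ref{prop:D}. The averaged inequalities stated there can therefore replace
{\bf c3}--{\bf c4} and {\bf d3}--{\bf d4} in the two theorems.

\begin{thebibliography}{99}
\bibitem{alob} A.I. Alonso, R. Obaya,
The structure of the bounded trajectories set of a scalar convex differential equation,
{\em Proc. Roy. Soc. Edinburgh Sect. A\/} {\bf 133} (2003), 237--263.

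\bibitem{anja} V. Anagnostopoulou, T. J\"ager,
Nonautonomous saddle-node bifurcations: random and deterministic forcing,
{\em J. Differential Equations\/} {\bf 253} (2012), 379--399.

\bibitem{bomi} A. Bonifant, J. Milnor,
Schwarzian derivatives and cylinder maps, arXiv:math/0610232 (2006).

\bibitem{dlo} J. Due\~nas, I.P. Longo, R. Obaya,
Rate-induced tracking for concave or d-concave transitions in a time-dependent
environment with application in ecology, {\em Chaos\/} {\bf 33} (2023), 123113.

\bibitem{dno1} J. Due\~nas, C. N\'u\~nez, R. Obaya,
Bifurcation theory of attractors and minimal sets in d-concave nonautonomous scalar
ordinary differential equations,
{\em J. Differential Equations\/} {\bf 361} (2023), 138--182.

\bibitem{dno4} J. Due\~nas, C. N\'u\~nez, R. Obaya,
Critical transitions for asymptotically concave or d-concave nonautonomous
differential equations with applications in ecology,
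{\em J. Nonlinear Sci.} {\bf 34} (2024), 105.

\bibitem{dno} J. Due\~nas, C. N\'u\~nez, R. Obaya,
Saddle-node bifurcations for concave in measure and d-concave in measure skewproduct
flows with applications to population dynamics and circuits, arXiv:2407.15515 (2024).

\bibitem{jager} T. J\"ager,
Quasiperiodically forced interval maps with negative Schwarzian derivative,
{\em Nonlinearity\/} {\bf 16} (2003), 1239--1255.

\bibitem{keller} G. Keller,
A note on strange nonchaotic attractors,
{\em Fund. Math.} {\bf 151} (1996), 139--148.

\bibitem{lno} I.P. Longo, C. N\'u\~nez, R. Obaya,
Critical transitions for scalar nonautonomous systems with concave nonlinearities:
some rigorous estimates, arXiv:2304.06417 (2023).

\bibitem{nos} S. Novo, R. Obaya, A.M. Sanz,
Almost periodic and almost automorphic dynamics for scalar convex differential
equations, {\em Israel J. Math.} {\bf 144} (2004), 157--189.

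\bibitem{nuob} C. N\'u\~nez, R. Obaya,
A non-autonomous bifurcation theory for deterministic scalar differential equations,
{\em Discrete Contin. Dyn. Syst. Ser. B\/} {\bf 9} (2008), 701--730.

\bibitem{stst} R. Sturman, J. Stark,
Semi-uniform ergodic theorems and applications to forced systems,
{\em Nonlinearity\/} {\bf 13} (2000), 113--143.

\bibitem{tineo} A. Tineo,
A result of Ambrosetti--Prodi type for first-order ODEs with cubic non-linearities.
Part I, {\em Ann. Mat. Pura Appl.} {\bf 182} (2003), 113--128.
\end{thebibliography}
\end{document}
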